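\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bX}{\bar{X}}

\begin{document}

\title{Half-Periodicity of $T$-Systems Beyond the Bipartite Belt}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chin proved that halfway through the period of a Zamolodchikov periodic cluster algebra, the cluster variables return permuted by some involution.
We extend this to every indecomposable periodic $T$-system with relations $T_a(u)T_a(u+r_a)=\cdots$ that arises from a cluster algebra and is invariant under time reversal, and we compute the exact return time from two determinants.
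For bipartite belts we identify the involution: it is the product of the involutions $-w_0$ of the red and blue Dynkin diagrams.
Without assuming time reversal symmetry, we prove that such a system is periodic if and only if neither determinant has a positive real root.
We also prove Chin's conjecture on colored tropical mutations in full.
No classification is used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Zamolodchikov periodicity}

Let $B$ be a bipartite $n\times n$ exchange matrix that changes sign under mutation at all white vertices, and also under mutation at all black vertices.
Alternating these two operations produces the \emph{bipartite belt} of Fomin and Zelevinsky \cite{FZ4}.
Its exchange relations are
\begin{equation}\label{eq:belt}
T_k(t-1)T_k(t+1)=\prod_i T_i(t)^{\Gamma_{ik}}+\prod_i T_i(t)^{\Delta_{ik}},
\end{equation}
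where the commuting nonnegative matrices $\Gamma$ (red) and $\Delta$ (blue) record the edges directed from white to black and from black to white.
The matrix $B=(\Gamma,\Delta)$ is called \emph{Zamolodchikov periodic}, after \cite{Zam}, if this recurrence is periodic.

Periodicity was proved for Dynkin diagrams by Fomin--Zelevinsky \cite{FZY} and for their tensor products by Keller \cite{Kel}.
The periodic matrices were classified by Galashin--Pylyavskyy \cite{GP} in the skew-symmetric case and by Chin \cite{Chi25} in general.
When $B$ is connected and periodic, $\Gamma$ is a union of Dynkin diagrams with a common Coxeter number $h_\Gamma$, and likewise for $\Delta$.
Using the classification, Chin \cite{Chi26} proved \emph{half-periodicity}: $T_i(t+h_\Gamma+h_\Delta)=T_{\sigma(i)}(t)$ for some automorphism $\sigma$ of order at most two.
That theorem does not specify $\sigma$.
For simply-laced tensor products, $\sigma$ is known from \cite{IIKNS,IIKKN}.

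Many periodic systems are not bipartite belts.
Examples include the restricted $T$-systems of non-simply-laced quantum affine algebras, whose half-periodicity was proved type by type by Inoue--Iyama--Keller--Kuniba--Nakanishi \cite{IIKKN}, and the sine-Gordon systems treated by Nakanishi--Stella \cite{NS}.
Building on \cite{Nak11}, Mizuno \cite{Miz21} placed all of these in one framework.

\begin{definition}
Let $I$ be a finite set and let $r_a$ ($a\in I$) be positive integers.
Let $n^\pm_{ab;p}$ be nonnegative integers that vanish unless $0<p<r_a$ and satisfy $n^+_{ab;p}n^-_{ab;p}=0$.
The matrices
\[
A_\pm(z)=\Big(\delta_{ab}(1+z^{r_a})-\sum_p n^\pm_{ab;p}z^p\Big)_{a,b\in I}
\]
form a \emph{$T$-datum} if there is a matrix $D=\operatorname{diag}(d_a)$, with $d_a\in\Z_{>0}$, such that $D^{-1}A_\pm D$ have entries in $\Z[z]$ and
\begin{equation}\label{eq:symp}
A_+(z)DA_-(z^{-1})^{\top}=A_-(z)DA_+(z^{-1})^{\top}.
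\end{equation}
The associated \emph{$T$-system} is
\begin{equation}\label{eq:T}
T_a(u)T_a(u+r_a)=\prod_{b,p}T_b(u+p)^{n^+_{ba;p}}+\prod_{b,p}T_b(u+p)^{n^-_{ba;p}}\qquad(a\in I,\ u\in\Z),
\end{equation}
where the $T_a(u)$ with $0\le u<r_a$ are independent variables.
The datum is \emph{indecomposable} if it is not a direct sum of two smaller ones.
It is \emph{reversible} if $n^\pm_{ab;p}=n^\pm_{ab;r_a-p}$ for all $a,b,p$.
An \emph{automorphism} is a permutation of $I$ preserving both $A_+$ and $A_-$.
\end{definition}

As in \cite{Miz25}, we do not allow the additional permutation of indices that \cite{Miz21} permits on the left side of \eqref{eq:T}.
Reversibility is invariance under reversal of time, and all the families above have it.
The belt \eqref{eq:belt} is the case
\begin{equation}\label{eq:beltdatum}
A_+=1+z^2-z\Gamma,\qquad A_-=1+z^2-z\Delta .
\end{equation}

Mizuno found a necessary condition for periodicity \cite{Miz21} and classified the periodic data with $|I|=2$ and $D=1$ \cite{Miz25}.
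He expects every periodic datum to give reddening sequences in both directions of time \cite[(P1)]{Miz25}.

\subsection{The main theorems}

Our main result proves this expectation, together with half-periodicity, for all indecomposable reversible data.

\begin{theorem}\label{thm:main}
Let $(A_+,A_-)$ be an indecomposable reversible $T$-datum whose $T$-system is periodic.
The least $\theta>0$ with $\det A_\pm(e^{i\theta})=0$ exists and equals $\pi/h_\pm$ for an integer $h_\pm$.
Put $N=h_++h_-$.
\begin{enumerate}
\item Moving $h_+$ steps forward, or $h_-$ steps backward, is a reddening sequence, and no shorter move in the same direction is.
These sequences induce commuting automorphisms $\omega_+,\omega_-$ of order at most two.
\item For all $a\in I$ and $u\in\Z$,
\[
T_a(u+N)=T_{\omega_+\omega_-(a)}(u).
\]
The same holds with arbitrary coefficients, and for the $Y$-system.
\item The initial cluster recurs, as a set, exactly at the multiples of $N$.
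Hence the least period is $N$ if $\omega_+=\omega_-$, and $2N$ otherwise.
\end{enumerate}
\end{theorem}

For a union $\Gamma$ of Dynkin diagrams, define the permutation $\omega_\Gamma$ by $w_0(\alpha_i)=-\alpha_{\omega_\Gamma(i)}$, where $w_0$ is the longest element of the Weyl group.
It flips the components of type $A_m$, $D_{2m+1}$ and $E_6$, and fixes all other vertices.

\begin{theorem}\label{thm:belt}
Let $(\Gamma,\Delta)$ be a connected Zamolodchikov periodic $B$-matrix.
Then $(h_+,\omega_+)=(h_\Gamma,\omega_\Gamma)$ and $(h_-,\omega_-)=(h_\Delta,\omega_\Delta)$.
In particular,
\[
T_i(t+h_\Gamma+h_\Delta)=T_{\omega_\Gamma\omega_\Delta(i)}(t).
\]
The least period in $t$ is $h_\Gamma+h_\Delta$ if $\omega_\Gamma=\omega_\Delta$, and $2(h_\Gamma+h_\Delta)$ otherwise.
\end{theorem}

The same two determinants decide whether the system is periodic in the first place.
Here reversibility is not needed.

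\begin{theorem}\label{thm:criterion}
The $T$-system of a $T$-datum is periodic if and only if neither $\det A_+(z)$ nor $\det A_-(z)$ has a positive real root.
\end{theorem}

We do not prove half-periodicity for non-reversible data.
Remark \ref{rem:nonrev} shows that Theorem \ref{thm:main}, as stated, fails for some of them.

Section \ref{sec:prelim} recalls the facts we need about $g$-vectors and sets up the tropical $Y$-system.
Section \ref{sec:red} constructs the reddening sequences.
Section \ref{sec:half} proves Theorems \ref{thm:main} and \ref{thm:belt}, and Section \ref{sec:crit} proves Theorem \ref{thm:criterion}.
In Section \ref{sec:color} we prove the conjecture of \cite{Chi25} on colored mutations, previously known for Dynkin diagrams \cite{CP} and for simply-laced tensor products \cite{Che}.

\section{Preliminaries}\label{sec:prelim}

We write $[x]_+=\max(x,0)$. Inequalities between vectors or matrices are entrywise.

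\subsection{The seeds of a $T$-datum}

For $t\in\Z$, let $R_t=\{(a,u)\in I\times\Z: t\le u<t+r_a\}$.

\begin{theorem}[\cite{Miz21}]
The variables $(T_a(u))_{(a,u)\in R_t}$ form the cluster of a coefficient-free seed $\Sigma_t$, whose exchange matrix $B_t$ is the translate of $B_0$.
The entry of $B_t$ in row $(b,t+p)$ and column $(a,t)$ is $n^-_{ba;p}-n^+_{ba;p}$.
Multiplying each column $(a,u)$ by $d_a$ makes $B_t$ skew-symmetric.
The seed $\Sigma_{t+1}$ is obtained from $\Sigma_t$ by the commuting mutations at the indices $(a,t)$, which are then renamed $(a,t+r_a)$.
\end{theorem}

The same mutations can be performed with coefficients in any semifield.
The coefficients $Y_a(u)$ of $\Sigma_u$ at the indices $(a,u)$ make up the \emph{$Y$-system}.

\subsection{Reddening sequences and $g$-vectors}

The following facts hold for every skew-symmetrizable exchange matrix.

\begin{theorem}[\cite{FZ4,NZ,GHKK,Nak21}]
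\leavevmode
\begin{itemize}
\item[(G1)] If the initial seed, with matrix $(b_{ij})$, is mutated at $k$, then each $g$-vector changes by $g'_k=-g_k$ and $g'_j=g_j+[b_{jk}]_+[g_k]_+-[-b_{jk}]_+[-g_k]_+$ for $j\ne k$.
\item[(G2)] Two $g$-vectors from one cluster never have opposite signs in any coordinate.
\item[(G3)] If $xx'=M+M'$ is an exchange relation, then the sum of the $g$-vectors of $x$ and $x'$ is the $g$-vector of $M$ or of $M'$.
\item[(G4)] A bijection between the index sets of two seeds matches their cluster variables if and only if it matches their $g$-vectors. It then matches the entire seeds, for every choice of coefficients.
\item[(G5)] Every cluster variable is a Laurent polynomial with nonnegative integer coefficients in every cluster.
\end{itemize}
\end{theorem}

A mutation sequence is \emph{reddening} if all $c$-vectors of its last seed are nonpositive.
By tropical duality \cite{NZ} and (G2), this happens exactly when the $g$-vectors of the last seed are the negatives of the unit vectors.
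The resulting bijection of index sets identifies the first and last exchange matrices, because of the identity $GB'=BC$ of \cite{FZ4}.

\subsection{Tropical $Y$-systems}

By a \emph{tropical solution} we mean a family $y=(y_a(u))_{a\in I,u\in\Z}$ of real numbers such that
\begin{equation}\label{eq:trop}
y_a(u)+y_a(u-r_a)=\sum_{b,p}\Big(n^+_{ab;p}[y_b(u-p)]_+-n^-_{ab;p}[-y_b(u-p)]_+\Big).
\end{equation}
Its \emph{coordinates at time $t$} form the vector $g_t(y)\in\R^{R_t}$ given by
\begin{equation}\label{eq:coord}
g_t(y)_{a,u}=y_a(u)-\sum_{b,\ p\le u-t}\Big(n^+_{ab;p}[y_b(u-p)]_+-n^-_{ab;p}[-y_b(u-p)]_+\Big).
\end{equation}
We have $g_t(y)_{a,t}=y_a(t)=-g_{t+1}(y)_{a,t+r_a}$, and $g_{t+1}(y)$ is obtained from $g_t(y)$ by the rule (G1) for the matrix $-B_t$.
So each $g_t$ is a bijection from the set of tropical solutions to $\R^{R_t}$.

For $e=(a,u)$, let $X_e$ be the solution for which $g_u(X_e)$ is the unit vector at $e$, and let $\bX_e$ be the solution for which $g_u(\bX_e)$ is its negative.
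The same description then holds at every time $t$ with $e\in R_t$.
By (G1), for every $t$, the vectors $g_t(X_e)$ and $-g_t(\bX_e)$ are the $g$-vectors of $T_a(u)$ with respect to $\Sigma_t$, computed with $-B_t$ and with $B_t$ respectively.
In particular,
\begin{equation}\label{eq:red}
\Sigma_t\to\Sigma_s\text{ is reddening}\iff\{X_e:e\in R_t\}=\{\bX_f:f\in R_s\}.
\end{equation}
Any identity among the solutions $X_e$ and $\bX_f$ may be translated in time.

Call two solutions \emph{coherent} if there is no point $(a,u)$ where they have opposite signs.
By (G2), the $X_e$ with $e\in R_t$ are pairwise coherent.
Hence their nonnegative combinations are solutions, and every $g_s$ is linear on these combinations.
In particular they are linearly independent: write a linear relation as an equality of two nonnegative combinations and apply $g_t$.
The same statements hold for the $\bX_e$.

\subsection{Perron--Frobenius theory}

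Let $A$ be a real square matrix with nonpositive off-diagonal entries.
Then $A$ has a least real eigenvalue $\kappa(A)$.
This eigenvalue depends continuously on $A$, has a nonnegative eigenvector, and is at most every diagonal entry.
If $\kappa(A)>0$, then $A$ is invertible and $A^{-1}\ge0$. See \cite{BP}.

The case $z=1$ of the next lemma is due to Mizuno \cite{Miz21}.

\begin{lemma}\label{lem:nec}
If the $T$-system is periodic, then $\kappa(A_\pm(z))>0$ for all $z>0$.
\end{lemma}

\begin{proof}
By symmetry it is enough to treat $A_+$.
Suppose the claim fails. Since $A_+(0)$ is the identity, there are $z>0$ and a nonzero $w\ge0$ with $A_+(z)w=0$.
Then $y_a(u)=w_az^{-u}$ is a nonnegative tropical solution.
Set all initial variables equal to $1$, and put $\xi_a(u)=\log T_a(u)$ and $W(t)=\sum_{(a,u)\in R_t}g_t(y)_{a,u}\,\xi_a(u)$.
By \eqref{eq:T},
\[
W(t)-W(t+1)=\sum_a y_a(t)\Big(\xi_a(t)+\xi_a(t+r_a)-\sum_{b,p}n^+_{ba;p}\xi_b(t+p)\Big)>0 .
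\]
But $W$ vanishes at every multiple of the period, a contradiction.
\end{proof}

\section{A reddening sequence}\label{sec:red}

\begin{proposition}\label{prop:red}
Let $(A_+,A_-)$ be indecomposable and reversible, with $\kappa(A_+(1))>0$.
The least $\theta>0$ with $\det A_+(e^{i\theta})=0$ exists and equals $\pi/h$ for an integer $h$.
There is a unique permutation $\omega$ of $I$ such that
\begin{equation}\label{eq:omega}
X_{a,u}=\bX_{\omega(a),u+h}
\end{equation}
for all $a$ and $u$. It is an automorphism, and $\omega^2=1$.
The sequence $\Sigma_0\to\Sigma_t$ is not reddening for $0\le t<h$.
\end{proposition}

Unlike in the bipartite case, the sequence $\Sigma_0\to\Sigma_h$ need not be green.
We first obtain \eqref{eq:omega} for some indices $a$ from an explicit solution, and then carry it along the exchange relations to all the others.
We need four lemmas.

\begin{lemma}\label{lem:match}
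Let $E\subseteq R_t$ and $F\subseteq R_s$. Suppose that $\sum_{e\in E}\alpha_eX_e=\sum_{f\in F}\beta_f\bX_f$ with all $\alpha_e,\beta_f>0$.
Then $\{X_e:e\in E\}=\{\bX_f:f\in F\}$.
\end{lemma}

\begin{proof}
The vector $\sum_e\alpha_eg_s(X_e)$ is nonpositive and supported on $F$.
By (G2), so is each $g_s(X_e)$.
Thus each $X_e$ with $e\in E$ is a nonnegative integer combination of the $\bX_f$ with $f\in F$.
Applying $g_t$ gives the same statement with the two families exchanged.
Both families are linearly independent, so we have two mutually inverse nonnegative integer matrices.
These must be permutation matrices.
\end{proof}

\begin{lemma}\label{lem:gap}
If one of $X_{a,u},\bX_{a,u}$ equals one of $X_{b,v},\bX_{b,v}$, then $r_a=r_b$.
If $|u-v|<2r_a$, and $X_{a,u}=X_{b,v}$ or $\bX_{a,u}=\bX_{b,v}$, then $(a,u)=(b,v)$.
\end{lemma}

\begin{proof}
The solutions $X_{a,u}$ and $X_{a,u+j}$ are coherent for $0<j<r_a$.
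For $j=r_a$ they are not, since they take the values $1$ and $-1$ at $(a,u)$.
So $r_a$ is the least $j>0$ such that $X_{a,u}$ is not coherent with its translate by $j$.
The same holds for $\bX_{a,u}$, which proves the first claim.

Now let $X_{a,u}=X_{b,v}$ with $u\le v$, and put $r=r_a=r_b$.
If $r\le v-u<2r$, then $(a,u+r)$ and $(b,v)$ both lie in $R_{u+r}$.
This would make $X_{a,u}$ coherent with $X_{a,u+r}$, which it is not.
If $v-u<r$, then $(a,u)$ and $(b,v)$ both lie in $R_u$, so they are equal by linear independence.
The proof for $\bX$ is the same.
\end{proof}

\begin{lemma}\label{lem:conn}
Let the datum be indecomposable. Let $S\subseteq I$ be a nonempty set such that $a\in S$ and $n^+_{ba;p}+n^-_{ba;p}>0$ imply $b\in S$. Then $S=I$.
\end{lemma}

\begin{proof}
With respect to $I=S\sqcup(I\setminus S)$, write
$A_\pm=\left(\begin{smallmatrix}P_\pm&-W_\pm\\0&Q_\pm\end{smallmatrix}\right)$, and let $D'$ be the lower block of $D$.
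The upper right block of \eqref{eq:symp} gives
\[
W_+(z)D'Q_-(z^{-1})^\top=W_-(z)D'Q_+(z^{-1})^\top .
\]
Suppose $W_+$ and $W_-$ are not both zero, and let $z^k$ be the highest power occurring in either.
As $Q_\pm(0)$ is the identity, the coefficients of $z^k$ in $W_+$ and $W_-$ agree.
This contradicts $n^+_{ab;k}n^-_{ab;k}=0$.
So $W_\pm=0$, and indecomposability gives $S=I$.
\end{proof}

For a reversible datum, the matrix $C(\theta)=\operatorname{diag}(e^{-ir_a\theta/2})A_+(e^{i\theta})$ is real:
\[
C(\theta)_{ab}=2\delta_{ab}\cos(r_a\theta/2)-\sum_pn^+_{ab;p}\cos\big((p-r_a/2)\theta\big).
\]
Put $r_{\max}=\max_ar_a$. For $0\le\theta\le\pi/r_{\max}$, every cosine in the sum is positive.
The solution used in the next lemma is a tropical form of the rotating central charges that appear in physical explanations of periodicity \cite{CNV}.

\begin{lemma}\label{lem:sine}
Let the datum be reversible. Suppose $0<\theta\le\pi/r_{\max}$ and $C(\theta)w=0$ for a nonzero $w\ge0$ with support $S$.
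Then $h=\pi/\theta$ is an integer, and \eqref{eq:omega} holds for all $a\in S$, for some permutation $\omega$ of $S$.
Moreover, let $y$ be any combination, with positive coefficients, of all the $X_{a,u}$ with $a\in S$ and $0\le u<r_a$.
Then for $0\le t<h$, the value $y_b(t)$ is positive if $b\in S$ and zero otherwise.
\end{lemma}

\begin{proof}
Choose $0<\xi<1$ with $h-\xi\notin\Z$, and put $\eta_a(u)=w_a\sin(\theta(u+\xi))$.
Since $A_+(e^{\pm i\theta})w=0$, we have, for all real $u$,
\begin{equation}\label{eq:lin}
\eta_a(u)+\eta_a(u-r_a)=\sum_{b,p}n^+_{ab;p}\eta_b(u-p).
\end{equation}
For $(a,u)\in R_t$, define $\gamma_t(a,u)=\eta_a(u)-\sum_{b,\,p\le u-t}n^+_{ab;p}\eta_b(u-p)$.
We claim that
\begin{equation}\label{eq:cone}
\gamma_t(a,u)=\alpha\,\eta_a(u)-\beta\,\eta_a(u-r_a)\quad\text{for some }\alpha,\beta\ge0\text{, not both zero.}
\end{equation}

If $w_a=0$ or $r_a\theta=\pi$, then row $a$ of $C(\theta)w=0$ forces every product $n^+_{ab;p}w_b$ to vanish, so we can take $(\alpha,\beta)=(1,0)$.
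Otherwise we use the identity
\[
\sin(r_a\theta)\sin(\theta(x-p))=\sin((r_a-p)\theta)\sin(\theta x)+\sin(p\theta)\sin(\theta(x-r_a)).
\]
It gives $n^+_{ab;p}\eta_b(u-p)=\alpha_{b,p}\eta_a(u)+\beta_{b,p}\eta_a(u-r_a)$, with constants $\alpha_{b,p},\beta_{b,p}$ that are both positive or both zero.
As functions of $u\in\R$, $\eta_a(u)$ and $\eta_a(u-r_a)$ are linearly independent.
So \eqref{eq:lin} gives $\sum\alpha_{b,p}=\sum\beta_{b,p}=1$.
Then \eqref{eq:cone} holds with $\alpha=\sum_{b,\,p>u-t}\alpha_{b,p}$ and $\beta=\sum_{b,\,p\le u-t}\beta_{b,p}$.

Let $s=\lceil h-\xi\rceil$ and $R_t^S=R_t\cap(S\times\Z)$.
By \eqref{eq:cone}, $\gamma_t$ is supported on $R_t^S$.
Because $r_a\le h$, we have $\eta_a(u)>0>\eta_a(u-r_a)$ on $R_0^S$, and $\eta_a(u)<0<\eta_a(u-r_a)$ on $R_s^S$.
Hence $\gamma_0$ is positive on $R_0^S$ and $\gamma_s$ is negative on $R_s^S$.

Let $y$ be the tropical solution with $g_0(y)=\gamma_0$.
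Since $\eta_b(t)\ge0$ for $0\le t<s$, induction on $t$ gives $g_t(y)=\gamma_t$ for $0\le t\le s$.
By Lemma \ref{lem:match},
\begin{equation}\label{eq:sets}
\{X_e:e\in R_0^S\}=\{\bX_f:f\in R_s^S\}.
\end{equation}
For $0\le t<s$ the vector $g_t(y)$ has a positive entry, so \eqref{eq:sets} fails with $t$ in place of $s$.
Thus $s$ does not depend on $\xi$. This forces $h$ to be an integer, and $s=h$.

Now remove from each side of \eqref{eq:sets} the members of its translate by one step.
By Lemma \ref{lem:gap}, what remains is $\{X_{a,0}:a\in S\}=\{\bX_{a,h}:a\in S\}$, and this defines $\omega$.
The last assertion holds for our particular $y$, since $y_b(t)=\eta_b(t)$ for $0\le t<h$.
By coherence, it holds for every choice of positive coefficients.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:red}]
We have $\kappa(C(0))>0$, while $C(\pi/r_{\max})$ has a nonpositive diagonal entry.
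So there is a least $\theta\in(0,\pi/r_{\max}]$ with $\kappa(C(\theta))=0$, and it is the least positive zero of $\det A_+(e^{i\theta})$.
By Lemma \ref{lem:sine}, $h=\pi/\theta$ is an integer, $\Sigma_0\to\Sigma_t$ is not reddening for $0\le t<h$, and the set
\[
S=\{a\in I: X_{a,0}=\bX_{a',h}\text{ for some }a'\in I\}
\]
is nonempty. We show that $S$ satisfies the hypothesis of Lemma \ref{lem:conn}.

Let $a\in S$. By Lemma \ref{lem:gap} we have $r_a=r_{a'}$, so also $X_{a,r_a}=\bX_{a',h+r_{a'}}$. Put
\[
M^\pm=\sum_{b,p}n^\pm_{ba;p}X_{b,p},\qquad \bar M^\pm=\sum_{c,q}n^\pm_{ca';q}\bX_{c,h+q}.
\]
By one step of (G1), the vector $g_t(X_{a,0})+g_t(X_{a,r_a})$ equals $g_t(M^+)$ for $t=1$, and equals $g_t(M^-)$ for $t=0$.
By (G3), applied to $\bX_{a',h}$ and $\bX_{a',h+r_{a'}}$, the same vector equals $g_t(\bar M^+)$ or $g_t(\bar M^-)$.
So for each sign $\epsilon$ there is a sign $\epsilon'$ with $M^\epsilon=\bar M^{\epsilon'}$.
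Lemma \ref{lem:match} gives
\begin{equation}\label{eq:nbrs}
\{X_{b,p}:n^\epsilon_{ba;p}>0\}=\{\bX_{c,h+q}:n^{\epsilon'}_{ca';q}>0\}.
\end{equation}
Take any member $X_{b,p_0}=\bX_{c,h+q_0}$ of this set. Put $r=r_b=r_c$, $d=q_0-p_0$, and
\[
P=\{p:n^\epsilon_{ba;p}>0\},\qquad Q=\{q:n^{\epsilon'}_{ca';q}>0\}.
\]
For $p\in P$, the solution $X_{b,p}=\bX_{c,h+p+d}$ equals some $\bX_{c_1,h+q_1}$ on the right side of \eqref{eq:nbrs}.
Here $r_{c_1}=r$, so
\[
|p+d-q_1|\le|p-p_0|+|q_0-q_1|<2r .
\]
By Lemma \ref{lem:gap}, $c_1=c$ and $q_1=p+d$.
Hence $P+d\subseteq Q$, and in the same way $Q-d\subseteq P$.
By reversibility, both $P$ and $Q$ are symmetric about $r/2$.
Therefore $d=0$, and $b\in S$.

Lemma \ref{lem:conn} now gives $S=I$.
By linear independence, $\omega(a)=a'$ is well defined and injective, so \eqref{eq:omega} holds for a unique permutation $\omega$.
By \eqref{eq:red}, $\Sigma_0\to\Sigma_h$ is reddening, so $(a,u)\mapsto(\omega(a),u+h)$ identifies $B_0$ with $B_h$.
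Comparing the columns $(a,0)$ and $(\omega(a),h)$ shows that $\omega$ is an automorphism.

Finally, reversibility implies that if $y$ is a tropical solution, then so is $y^*_a(u)=y_a(-u)$.
From \eqref{eq:trop} and \eqref{eq:coord} we get $g_t(y^*)_{a,u}=-g_{1-t}(y)_{a,r_a-u}$.
So $y\mapsto y^*$ exchanges $X_{a,u}$ and $\bX_{a,r_a-u}$.
Applying it to \eqref{eq:omega} gives $X_{\omega(a),v}=\bX_{a,v+h}$ for all $v$, that is, $\omega^2=1$.
\end{proof}

\section{Half-periodicity of reversible $T$-systems}\label{sec:half}

As in \cite{IIKKN,Miz25,Chi26}, we obtain the half-period by joining two reddening sequences.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:nec}, Proposition \ref{prop:red} applies to both $(A_+,A_-)$ and $(A_-,A_+)$.
The map $y\mapsto-y$ identifies the tropical solutions of these two data and exchanges the roles of $X$ and $\bX$.
We obtain integers $h_\pm$ and automorphisms $\omega_\pm$ with $\omega_\pm^2=1$ and
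\begin{equation}\label{eq:both}
X_{a,u}=\bX_{\omega_+(a),u+h_+},\qquad \bX_{a,u}=X_{\omega_-(a),u+h_-}.
\end{equation}
By \eqref{eq:red}, $\Sigma_0\to\Sigma_t$ is reddening for $t=h_+$ and $t=-h_-$. By the last assertion of the proposition, it is not reddening for any $t$ in between.
An automorphism $\nu$ acts on tropical solutions, sending $X_{a,u}$ to $X_{\nu(a),u}$ and $\bX_{a,u}$ to $\bX_{\nu(a),u}$.
By uniqueness, $\omega_+$ commutes with every automorphism, and in particular with $\omega_-$. This proves (1).

Thus $\sigma=\omega_+\omega_-$ satisfies $\sigma^2=1$, and \eqref{eq:both} gives $\bX_{a,u+N}=\bX_{\sigma(a),u}$.
Now (2) follows from (G4).

The times at which the initial cluster recurs form a subgroup of $\Z$ containing $N$.
Suppose it contains some $t$ with $0<t<N$.
By (G4) and \eqref{eq:red}, $\Sigma_t\to\Sigma_{h_+}$ is reddening, and hence so is $\Sigma_0\to\Sigma_{h_+-t}$.
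This is impossible, because $-h_-<h_+-t<h_+$. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:belt}]
We use the datum \eqref{eq:beltdatum}. Its $T$-system consists of two independent copies of the belt, which are exchanged by $t\mapsto t+1$.
By Lemma \ref{lem:nec}, the symmetrizable Cartan matrix $2-\Gamma$ has positive eigenvalues, so it is of finite type.
The Perron eigenvector $w>0$ of the irreducible matrix $\Gamma+\Delta$ is also an eigenvector of $\Gamma$, since the two matrices commute.
So every component of $\Gamma$ has the same largest eigenvalue, $2\cos(\pi/h_\Gamma)$.
As $C(\theta)=2\cos\theta-\Gamma$, we get $h_+=h_\Gamma$. Call this number $h$.

Fix $a\in I$ and let $y=X_{a,0}$. Regard $y(u)=\sum_by_b(u)\alpha_b$ as an element of the root lattice of $\Gamma$.
Then $y(-1)=0$ and $y(0)=\alpha_a$. By \eqref{eq:omega}, also $y(h-1)=0$ and $y(h)=-\alpha_{\omega_+(a)}$.
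Lemma \ref{lem:sine}, applied to $w$, and coherence show that $y(u)\ge0$ for $0\le u<h$.
In this range \eqref{eq:trop} becomes
\[
y(u+1)=\Gamma y(u)-y(u-1).
\]
Let $s_\circ$ and $s_\bullet$ be the products of the white and of the black simple reflections.
Apply them alternately to $\alpha_a$, starting with the color opposite to that of $a$.
The recurrence says that the result after $u$ factors is $y(u)+y(u-1)$, for $0\le u\le h$.
The alternating product with $h$ factors is $w_0$ \cite[Lemma 2.1]{FZY}.
Hence $w_0(\alpha_a)=-\alpha_{\omega_+(a)}$, so $\omega_+=\omega_\Gamma$.
The same argument applies to $\Delta$, and the rest follows from Theorem \ref{thm:main}.
\end{proof}

\begin{example}
In the bigraph $A_5\ast D_4$, the involution $\omega_\Gamma$ flips $A_5$ and fixes $D_4$, while $\omega_\Delta$ flips the three blue copies of $A_3$.
Their product exchanges two leaves of $D_4$, in agreement with \cite[Figure 1]{Chi26}.
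For a twist $\Lambda\times\Lambda$ with even Coxeter number, $\omega_\Gamma=\omega_\Delta$.
So $E_6\times E_6$ has least period $24$, although both involutions are nontrivial.

For a datum that is not a belt, take
\[
A_+=\begin{pmatrix}1+z^2&-z\\-z-z^5-z^9&1+z^{10}\end{pmatrix},\qquad
A_-=\begin{pmatrix}1+z^2&0\\-z^3-z^7&1+z^{10}\end{pmatrix}.
\]
The determinants are $1-z^6+z^{12}$ and $(1+z^2)(1+z^{10})$.
Thus $h_+=18$ and $h_-=10$, the values found by direct computation in \cite[Table 1]{Miz25}.
\end{example}

\begin{remark}\label{rem:nonrev}
Reversibility cannot simply be omitted from Theorem \ref{thm:main}.
Start from the bigraph $A_2\otimes A_2$ and take all $r_a=3$.
Put $n^+_{ba;p}=\Gamma_{ba}$ and $n^-_{ba;p}=\Delta_{ba}$, with $p=1$ for white $a$ and $p=2$ for black $a$.
This is an indecomposable periodic $T$-datum that runs three copies of the belt out of phase.
The tropical signs along one belt follow the pattern $+,+,+,-,-,-$, so $k$ steps of it are reddening only if $k\equiv3\pmod 6$.
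Between $\Sigma_0$ and $\Sigma_t$ the three belts make $2|t|$ steps in total, which is not a sum of three odd numbers.
So no sequence $\Sigma_0\to\Sigma_t$ is reddening.

This datum differs from a reversible one only by a change of slices in the sense of \cite{Miz25}.
We do not know whether that is true of every periodic datum.
\end{remark}

\section{A criterion for periodicity}\label{sec:crit}

The ``only if'' part of Theorem \ref{thm:criterion} is Lemma \ref{lem:nec}.
Throughout this section we assume that neither determinant has a positive root.
By continuity from $z=0$, we then have $\kappa(A_\pm(z))>0$, and so $A_\pm(z)^{-1}\ge0$, for all $z>0$.

We will deduce periodicity from the existence of a constant solution.
For bipartite quivers, this implication was obtained in \cite{GP} through the classification.
Our tool is the convexity of the logarithms of cluster variables.
Ishibashi \cite{Ish} used it in the opposite direction, to find fixed points of finite groups.

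\begin{lemma}\label{lem:const}
The relations \eqref{eq:T} have a positive solution that does not depend on $u$.
\end{lemma}

\begin{proof}
In this proof, evaluate $A_\pm$ at $z=1$.
Let $K=A_+DA_-^\top=A_-DA_+^\top$ and $v=K^{-1}\mathbf 1$, where $\mathbf 1=(1,\dots,1)^\top$.
Then $A_\pm^\top v=D^{-1}A_\mp^{-1}\mathbf 1>0$, and hence $v>0$.
Put $N_\pm=2-A_\pm\ge0$ and
\[
\Phi(\xi)_a=\tfrac12\log\big(e^{(N_+^\top\xi)_a}+e^{(N_-^\top\xi)_a}\big).
\]
The map $\Phi$ is continuous and monotone, $\Phi(0)\ge0$, and $\Phi(kv)\le kv$ for large $k$.
So $\Phi$ maps the box $0\le\xi\le kv$ to itself and has a fixed point $\xi$.
Take $T_a(u)=e^{\xi_a}$.
\end{proof}

For $\lambda\in\R^{R_0}$, write $T_a(u)(e^\lambda)$ for the value of $T_a(u)$ when the initial variables are set to the exponentials of the entries of $\lambda$.

\begin{lemma}\label{lem:open}
There are a nonempty open set $U\subseteq\R^{R_0}$ and a constant $c$ such that $\log T_a(u)(e^\lambda)\le c$ for all $a$, all $u$ and all $\lambda\in U$.
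\end{lemma}

\begin{proof}
Let $\Sigma$ be any seed of the cluster algebra.
Each $\log T_a(u)$ is a function $f$ of the logarithms $\lambda$ of the cluster variables of $\Sigma$.
By (G5), $f(\lambda)=\log\sum_mc_me^{\langle m,\lambda\rangle}$ with integers $c_m\ge1$.
So $f$ is convex and $f(2\lambda)\le2f(\lambda)$.

Let $\Omega_\Sigma$ be the set of $\lambda$ at which this family of functions is bounded above.
It is convex, closed under doubling, and nonempty by Lemma \ref{lem:const}.
Its affine hull $V_\Sigma$ contains both $\lambda$ and $2\lambda$ for some $\lambda$, so $V_\Sigma$ is a linear subspace.

Let $\Sigma$ be the mutation of $\Sigma_0$ at any index $k\in R_0$.
The change of logarithmic coordinates from $\Sigma$ to $\Sigma_0$ is real analytic and maps $\Omega_\Sigma$ to $\Omega_{\Sigma_0}$.
Since $\Omega_\Sigma$ has nonempty interior in $V_\Sigma$, this map sends all of $V_\Sigma$ into $V_{\Sigma_0}$.
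By the exchange relation, it sends $0$ to $\log2$ times the $k$th unit vector.
So $V_{\Sigma_0}$ contains every unit vector, and $\Omega_{\Sigma_0}$ contains a simplex of full dimension.
Let $U$ be its interior. By convexity, a common upper bound at the vertices is an upper bound on $U$.
\end{proof}

The \emph{tropical $T$-system} is
\begin{equation}\label{eq:tropT}
\bt_a(u)+\bt_a(u+r_a)=\max\Big(\sum_{b,p}n^+_{ba;p}\bt_b(u+p),\ \sum_{b,p}n^-_{ba;p}\bt_b(u+p)\Big).
\end{equation}
By (G5), its solution with initial values $\lambda\in\R^{R_0}$ is $\bt^\lambda_a(u)=\max_m\langle m,\lambda\rangle$, where $m$ runs over the exponent vectors of the Laurent polynomial $T_a(u)$.

\begin{lemma}\label{lem:below}
A solution of \eqref{eq:tropT} that is bounded above is bounded below.
\end{lemma}

\begin{proof}
Let $c\ge0$ be an upper bound.
By the recurrence, $|\bt_a(u)|$ grows at most exponentially in $|u|$.
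Fix $L>0$ with $\sum_{a,u}|\bt_a(u)|e^{-L|u|}<\infty$, and let $\psi(x)=L\sqrt{1+x^2}$.
For $\varepsilon>0$, put
\[
E(u)=e^{-\psi(\varepsilon u)/\varepsilon}\le e^{-L|u|},\qquad z_u=e^{\psi'(\varepsilon u)},\qquad \rho(u)=E(u)A_+(z_u)^{-1}\mathbf 1\ge0 .
\]
Both $\psi'$ and $\psi''$ are bounded, and $A_+(z)^{-1}$ is smooth on $[e^{-L},e^L]$.
So for $0\le p\le r_{\max}$ we have $\rho(u-p)=E(u)\big(z_u^pA_+(z_u)^{-1}\mathbf 1+O(\varepsilon)\big)$, uniformly in $u$. Hence
\[
\mu_a(u):=\rho_a(u)+\rho_a(u-r_a)-\sum_{b,p}n^+_{ab;p}\rho_b(u-p)=E(u)(1+O(\varepsilon)).
\]
Fix $\varepsilon$ so small that all $\mu_a(u)$ are positive.
For $j\in\Z$, multiply the inequality
\[
\bt_a(u+j)+\bt_a(u+j+r_a)-\sum_{b,p}n^+_{ba;p}\bt_b(u+j+p)\ge0
\]
by $\rho_a(u)$ and sum over $a$ and $u$.
The sums converge absolutely, and rearranging gives $\sum_{b,u}\mu_b(u)\bt_b(u+j)\ge0$.
Therefore $\mu_a(0)\bt_a(j)\ge-c\sum_{b,u}\mu_b(u)$, a bound that does not depend on $j$.
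\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Take $U$ and $c$ from Lemma \ref{lem:open}.
Choose $\lambda\in U$ whose entries are linearly independent over $\mathbb{Q}$, and $\delta>0$ such that $U$ contains the closed ball of radius $\delta$ about $\lambda$.
Let $m_{a,u}$ be the exponent vector of $T_a(u)$ for which $\bt^\lambda_a(u)=\langle m_{a,u},\lambda\rangle$.
The nonzero coefficients of $T_a(u)$ are at least $1$, so $\langle m_{a,u},\lambda'\rangle\le c$ for every $\lambda'\in U$. Thus
\[
\bt^\lambda_a(u)+\delta\|m_{a,u}\|\le c .
\]
In particular $\bt^\lambda$ is bounded above, and by Lemma \ref{lem:below} it is bounded below.
The same inequality then bounds the integer vectors $m_{a,u}$.
So $\bt^\lambda$ takes finitely many values.
As \eqref{eq:tropT} can be solved in both directions of time, $\bt^\lambda$ has some period $P>0$.

Let $(a,u)\in R_0$. Then $\langle m_{a,u+P},\lambda\rangle=\lambda_{a,u}$, so $m_{a,u+P}$ is the unit vector at $(a,u)$, by the choice of $\lambda$.
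That is, the initial variable $T_a(u)$ is one of the monomials of $T_a(u+P)$.
The Laurent polynomial $T_a(u+P)-T_a(u)$ therefore has nonnegative coefficients.
It vanishes at the positive constant solution of Lemma \ref{lem:const}, so it is zero.
\end{proof}

\section{Colored mutations}\label{sec:color}

We return to a single bipartite belt.
A step of its tropical $T$-system is \emph{red} if the $\Gamma$-term in \eqref{eq:tropT} is strictly larger than the $\Delta$-term, and \emph{blue} if it is strictly smaller.
An initial labeling is \emph{generic} if no tie ever occurs.
The following statement was conjectured in \cite{Chi25}.

\begin{theorem}
Let $(\Gamma,\Delta)$ be a connected Zamolodchikov periodic $n\times n$ $B$-matrix.
For every generic initial labeling, the first $2(h_\Gamma+h_\Delta)$ time steps of the belt contain exactly $nh_\Gamma$ red mutations and $nh_\Delta$ blue mutations.
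\end{theorem}

Following Chen \cite{Che}, we take a limit of Nakanishi's dilogarithm identity \cite[Section 6]{Nak11}, which says the following.
Suppose that mutations at $k_1,\dots,k_m$ return a $Y$-seed with universal coefficients to itself, and that multiplying each column $k$ of its matrix by $\delta_k>0$ makes the matrix skew-symmetric.
Let $Y_j$ be the coefficient mutated at step $j$, and let $\mathcal{L}$ be the Rogers dilogarithm.
Then $\sum_j\delta_{k_j}\mathcal{L}(Y_j/(1+Y_j))$ has the same value for all positive initial coefficients.
Outside the simply-laced case this only controls a weighted count, so we must also remove the weights.

\begin{proof}
Use the datum \eqref{eq:beltdatum}. Let $N=h_\Gamma+h_\Delta$ and $\Pi=I\times\{0,\dots,2N-1\}$.
We first show that all tropical solutions with no zero on $\Pi$ have the same number of negative values on $\Pi$.

By Theorem \ref{thm:belt}, tropical duality \cite{NZ} and (G4), the sequence $\Sigma_0\to\Sigma_{2N}$ is also a period for the matrix $-B_0^\top$.
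Run the $Y$-system of that matrix with initial coefficients $\varepsilon^{g_0(y)}$, and let $\varepsilon\to0^+$.
Orders of vanishing mutate by the rule (G1) for $-B_t$, so $Y_a(u)$ has order $y_a(u)$ in $\varepsilon$.
Since $\mathcal{L}(0)=0$ and $\mathcal{L}(1)=\pi^2/6$, the sum of $1/d_a$ over the points $(a,u)\in\Pi$ with $y_a(u)<0$ does not depend on $y$.

Choose a finite arrangement of linear hyperplanes in $\R^{R_0}$ such that, on each open chamber, every $y_a(u)$ with $(a,u)\in\Pi$ is a nonvanishing linear function of $g_0(y)$.
On a chamber, the map $g_0(y)\mapsto g_u(y)$ is given by an integer matrix with integer inverse.
Because $D^{-1}A_\pm D$ is integral, this remains true after each coordinate $(b,v)$, in both source and target, is divided by $d_b$.
So if $y_a(u)=\sum\ell_{b,v}\,g_0(y)_{b,v}$, then both $(\ell_{b,v})$ and $(\ell_{b,v}d_b/d_a)$ are primitive integer vectors.
Hence $d_a=\gcd(\ell_{b,v}d_b)$ is determined by the hyperplane $\ker\ell$.

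When we cross a facet between two chambers, every value that changes sign vanishes on that facet.
So all these values have the same weight $1/d_a$.
The weighted count is unchanged, and therefore so is the unweighted count.
Every solution with no zero on $\Pi$ has the same signs there as the solutions in some chamber, which proves the claim.

To compute the count, take $y$ with $g_0(y)>0$.
By Lemma \ref{lem:sine} with $S=I$, it is positive for $0\le u<h_\Gamma$, and $g_{h_\Gamma}(y)<0$.
By the same lemma for $(A_-,A_+)$, it is negative for $h_\Gamma\le u<N$, and $g_N(y)>0$.
This pattern repeats, so $y$ has $2nh_\Gamma$ positive and $2nh_\Delta$ negative values on $\Pi$.

Finally, let $\bt$ be a generic solution of \eqref{eq:tropT} on one copy of the belt.
Extend it to the other copy by translating by one step, and put
\[
y_a(u)=d_a\sum_b(\Gamma_{ba}-\Delta_{ba})\bt_b(u+1).
\]
Let $z$ act on functions of $u$ by $(zf)(u)=f(u-1)$.
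Then \eqref{eq:tropT} says that $[\pm y]_+=DA_\mp(z^{-1})^\top\bt$.
By \eqref{eq:symp}, we get $A_+(z)[y]_+=A_-(z)[-y]_+$, which is \eqref{eq:trop}.
So $y$ is a tropical solution, positive at the red mutations and negative at the blue ones.
The two copies of the belt contribute equally, and the theorem follows.
\end{proof}

\end{document}
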